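# When is the average correlation safe? Comparing several treatments with a control in unbalanced designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $k$ treatments are compared with a control and the group sizes differ, a classical shortcut replaces all correlations by their average and uses Dunnett's equicorrelated critical value. Numerical evidence has long suggested that this rule is conservative. We show that it is not: for every $k\ge5$, every level $\alpha<1/2$ and any degrees of freedom, it fails in some one-way design, for both one-sided and two-sided tests. The rule is always conservative for $k\le3$, and we give a finite-sample condition that makes it conservative for general $k$. For known variance we also determine how badly it can fail. Its worst-case error rate has exact order $\min\{1,\alpha k/\log^2k\}$. If the average correlation tends to $\rho$, there is a sharp transition at $\alpha=k^{-\rho/(1-\rho)}$. Below this level the rule is asymptotically valid, and above it an arbitrarily mild imbalance can inflate the error by a power of $k$.

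## 1 Introduction

Exact multiple comparison procedures are simplest in balanced designs, and it is natural to ask whether their critical values remain safe when balance is lost. For all pairwise comparisons in a one-way layout, Hayter (1984) proved that they do. This paper studies the corresponding question for comparisons with a control (Dunnett, 1955).

### 1.1 Motivating applications

In a multi-arm trial, dropout or unequal allocation gives the treatment–control contrasts unequal correlations. Dunnett (1985) proposed using the equicorrelated critical value at the arithmetic mean of these correlations. The approximation is discussed by Hochberg and Tamhane (1987, Chapter 5) and was carried over to stepwise tests by Dunnett and Tamhane (1991). Numerical comparisons have found it accurate and slightly conservative.

We call the assertion that it is always conservative the *average-correlation conjecture*. We know of no earlier proof or counterexample for the one-way layout.

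### 1.2 Formulation of the conjecture

Suppose that groups $0,1,\dots,k$ contain $n_0,n_1,\dots,n_k$ independent normal observations with a common variance. Group $0$ is the control. When all means are equal, the test statistics are $X_i/S$, where

$$
X_i=\lambda_iW+s_iZ_i,\qquad \lambda_i^2=\frac{n_i}{n_0+n_i},\qquad s_i^2=1-\lambda_i^2. \tag{1}
$$

Here $W,Z_1,\dots,Z_k$ are independent standard normal variables, and $\nu S^2\sim\chi^2_\nu$ is independent of them. Known variance corresponds to $\nu=\infty$ and $S=1$. The correlation matrix $R$ of $X$ has off-diagonal entries $\rho_{ij}=\lambda_i\lambda_j$.

For one-sided tests put $b=1$ and $I_c=(-\infty,c]$. For two-sided tests put $b=2$ and $I_c=[-c,c]$. For any correlation matrix $R$, define

$$
Q_R(c)=\mathrm P(X/S\notin I_c^k),\qquad X\sim\mathrm N(0,R).
$$

Let $\bar\rho$ be the average off-diagonal entry of $R$, and let $\bar R$ be the correlation matrix whose off-diagonal entries all equal $\bar\rho$.

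**Definition 1.** For $0<\alpha<1/2$, the *average-correlation rule* uses the critical value $\bar c>0$ that solves $Q_{\bar R}(\bar c)=\alpha$. Its familywise error rate is $\mathrm{FWER}=Q_R(\bar c)$.

This is also the noncoverage probability of the associated simultaneous confidence intervals. The conjecture says that $\mathrm{FWER}\le\alpha$ for every design.

### 1.3 Overview of the results

Theorem 1 disproves the conjecture for every $k\ge5$, and Theorem 2 proves it for $k\le3$. Theorem 3 gives a sufficient condition in every dimension. Theorems 4 and 5 locate the transition to failure and give the order of the worst-case error. All five theorems cover one-sided and two-sided tests. We do not decide the unrestricted case $k=4$.

The main device is to condition on one or two statistics reaching the critical value and to examine what this implies for the others. Proofs not given in the text are in the appendix. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$.

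## 2 Comparisons with a control in the presence of imbalance

### 2.1 Previous bounds

For one-sided tests, Slepian's (1962) inequality justifies replacing all correlations by their minimum. Šidák (1968) proved the corresponding two-sided monotonicity for the product correlations in (1). Neither result applies to the average, since averaging increases some entries and decreases others.

Iyengar (1988) and Iyengar and Tong (1989) studied the equicorrelated approximation through expansions and convexity properties. These are the closest earlier theoretical works known to us.

Two recent results also go beyond entrywise comparison. Mulgund (2026) showed that $\mathrm P(\max_iX_i\le c)\ge\Phi(c)^k$ whenever $R-\mathbf 1\mathbf 1^{\mathsf T}/k$ is positive semidefinite. Fogarty (2026) obtained tail comparisons above the median for covariance matrices in Loewner order. Distinct correlation matrices are never so ordered, and neither result gives the comparison of $R$ with $\bar R$ needed here.

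### 2.2 The problem with averaging

Consider an extreme design in which $r$ treatment groups are much smaller than the control and the rest are much larger. In the limit, $r$ of the $\lambda_i$ are zero and the others are one. There are then $r+1$ independent statistics.

If $r$ is fixed and $k\to\infty$, however, $1-\bar\rho=O(1/k)$. The critical value tends to that of a single test, and the error rate tends to $1-(1-\alpha)^{r+1}$.

| $r$ | 0 | 1 | 4 | 19 |
|---|---|---|---|---|
| Limiting FWER | 0.050 | 0.098 | 0.226 | 0.642 |

*Table 1. The extreme design at $\alpha=0.05$.*

This example uses both very many treatments and severe imbalance. We will show that failure already occurs with five treatments, and that with many treatments it occurs under arbitrarily mild imbalance.

## 3 Validity of the average-correlation rule

### 3.1 Five or more treatments

**Theorem 1.** *Let $k\ge5$, $0<\alpha<1/2$, $b\in\{1,2\}$ and $\nu\in\{1,2,\dots,\infty\}$. There are sample sizes $n_0,\dots,n_k$ for which $\mathrm{FWER}>\alpha$. The same holds with the usual degrees of freedom $\nu=\sum_{i=0}^k n_i-k-1$.*

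The proof uses designs with a relatively small control group. To first order, fixing $\bar\rho$ then fixes $\sum_i s_i^2$, while the error rate is determined by $\mathrm E\max_i s_iZ_i$. For $k\ge5$, dividing this variance among four coordinates gives a larger expected maximum than dividing it equally among all $k$. Concentrating a fixed budget on a few coordinates is also the idea behind Steiner's (1994) counterexample to the strong simplex conjecture.

### 3.2 Averaging two treatments at a time

The positive results rest on the following identity. Let $k\ge3$, let $R$ be positive definite, and let $R'$ be obtained by exchanging labels 1 and 2. Put

$$
R_t=\frac{R+R'}2+t\,\frac{R-R'}2,\qquad 0\le t\le1 .
$$

Define $a,\delta\in\mathbb R^{k-2}$ by

$$
a_l=\frac{\rho_{1l}+\rho_{2l}}{2(1+\rho_{12})},\qquad
\delta_l=\frac{\rho_{1l}-\rho_{2l}}2,\qquad l=3,\dots,k .
$$

Under $R_t$, the variables $X_1+X_2$ and $X_1-X_2$ are independent. Regressing on them shows that, given $(X_1,X_2)=(x_1,x_2)$, the remaining coordinates have mean

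$$
\mu(x_1,x_2)=(x_1+x_2)a+\frac{t(x_1-x_2)}{1-\rho_{12}}\,\delta .
$$

Let $\xi_t$ be the residual vector, and set

$$
g_t(\mu)=\mathrm P(\mu+\xi_t\in I_c^{k-2}),\qquad
h_{t,x}(u)=g_t\{(c+x)a+u\delta\}.
$$

**Proposition 1.** *Let $c>0$, and let $f$ be the density of $(X_1,X_2)$. With $u_x=t(c-x)/(1-\rho_{12})$,*

$$
\frac{d}{dt}\mathrm P_{R_t}(X\in I_c^k)
=b\int_{I_c}f(c,x)\{h_{t,x}'(-u_x)-h_{t,x}'(u_x)\}\,dx. \tag{2}
$$

It is enough to control the sign of (2), for the following reason.

**Proposition 2.** *Let $\mathcal R$ be a convex, permutation-invariant set of positive definite correlation matrices. Suppose that, throughout $\mathcal R$, averaging a matrix with its image under a transposition of labels does not increase $\mathrm P(X\in I_c^k)$. Then $\mathrm P_R(X\in I_c^k)\ge\mathrm P_{\bar R}(X\in I_c^k)$ for all $R\in\mathcal R$.*

*Proof.* In the convex hull of the relabelings of $R$, consider the matrices whose coverage probability is at most that of $R$. This set is nonempty and compact, so it has an element of smallest Frobenius norm. If a transposition changed that element, averaging would reduce its norm without leaving the set. The element is therefore permutation invariant. Its average correlation is $\bar\rho$, so it equals $\bar R$. ∎

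### 3.3 When the rule is conservative

**Theorem 2.** *If $k\le3$, then $\mathrm{FWER}\le\alpha$ for every design, every $\nu$ and every $\alpha<1/2$. For $k=3$, the conclusion holds for every positive definite $R$ satisfying*

$$
0\le\rho_{il}+\rho_{jl}\le1+\rho_{ij}\quad\text{for all distinct }i,j,l. \tag{3}
$$

For general $k$, it suffices that reaching the critical value does not make further rejections too likely.

**Theorem 3.** *Suppose the variance is known and $k\ge3$. Let $\mathcal R$ be a convex, permutation-invariant set of positive definite correlation matrices. Fix $c>0$, and assume that*

$$
\mathrm P_R(X_l\in I_c\text{ for all }l\ne i,j\mid X_i=c,\ X_j=x)\ge\tfrac12 \tag{4}
$$

*for all $R\in\mathcal R$, $i\ne j$ and $x\in I_c$. Then $Q_R(c)\le Q_{\bar R}(c)$ for all $R\in\mathcal R$.*

*In particular, suppose that $R$ is positive definite with all correlations in $[\rho_-,\rho_+]$, where $\rho_+^2\le\rho_-\le\rho_+<1$. Put $\kappa=2\rho_+/(1+\rho_-)$, which is less than one. Then $\mathrm{FWER}\le\alpha$ whenever*

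$$
b(k-2)\,\bar\Phi\!\left(\frac{(1-\kappa)\bar c}{\sqrt{1-\rho_-^2}}\right)\le\frac12. \tag{5}
$$

Theorem 3 does not require product correlations, so it also applies, for example, after covariate adjustment.

## 4 Some results for many treatments

Throughout this section the variance is known.

### 4.1 The transition to failure

**Theorem 4.** *Consider designs with $k\to\infty$ and $\bar\rho\to\rho\in(0,1)$, and levels $\alpha=\alpha_k$ with $\log(1/\alpha)/\log k\to\beta\in[0,\infty)$.*

*(a) If $\beta>\rho/(1-\rho)$, then $\limsup\mathrm{FWER}/\alpha\le1$.*

*(b) Suppose that at least $\gamma k$ treatments have $\lambda_i^2=\rho_1$, where $\gamma>0$ and $0<\rho_1<\rho$ are fixed. If $0<\beta<\rho/(1-\rho)$, there is an $\eta>0$ such that $\mathrm{FWER}\ge k^\eta\alpha$ for all large $k$. If $\beta=0$, in particular if $\alpha$ is fixed, then $\mathrm{FWER}\to1$.*

For example, let the control and half of the treatments have 100 observations each, and let the other treatments have 101. Then $\rho_1=1/2<\rho$, so at any fixed level the error rate tends to one. The convergence is very slow for such a small imbalance. Since $\rho$ is close to $1/2$, the transition occurs near $\alpha=1/k$ on the logarithmic scale.

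### 4.2 The worst-case error rate

**Theorem 5.** *There are absolute constants $0<C_1<C_2<\infty$ such that, for all $k\ge2$ and $0<\alpha\le0.1$,*

$$
C_1\min\Big\{1,\frac{\alpha k}{\log^2k}\Big\}
\le\sup_{n_0,\dots,n_k}\mathrm{FWER}
\le C_2\min\Big\{1,\frac{\alpha k}{\log^2k}\Big\}.
$$

Without any multiplicity adjustment, the error rate is at most $\min\{1,\alpha k\}$. In the worst case, the average-correlation rule therefore improves on no adjustment by only a squared logarithm.

## 5 Discussion

### 5.1 Practical implications

The counterexamples in Theorem 1 have a small control group, and the excess they exhibit is small. They do not contradict the good numerical performance of the rule in trials with a few arms. They do show that the rule has no general guarantee comparable to Hayter's theorem. For experiments with many arms, Theorems 4 and 5 show that the failure can be substantial. The exact critical value, obtained by integrating over $W$ and $S$ in (1), should then be used.

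### 5.2 Four treatments

For $k=4$ our guarantee is limited to the conditions of Theorem 3. We do not know whether the rule is conservative for all designs with four treatments at conventional levels.

## Appendix A. Proofs

Write $L=\log k$. We use the standard facts that the normal hazard $H=\phi/\bar\Phi$ is increasing and that, for $x>0$,

$$
x\le H(x)\le x+1/x,\qquad \bar\Phi(x)\le\tfrac12e^{-x^2/2}. \tag{6}
$$

Ratios of normal tails are bounded by integrating $H=-(\log\bar\Phi)'$.

### A.1 Theorem 1

**Lemma 1.** *Fix $v_1,\dots,v_k>0$ and let $s_i^2=\varepsilon^2v_i$ in (1). Put $G=\max_i\sqrt{v_i}Z_i$. As $\varepsilon\downarrow0$, uniformly for $c$ in compact subsets of $(0,\infty)$,*

$$
Q_R(c)=b\,\mathrm E\bar\Phi(cS)+b\varepsilon\,\mathrm E\phi(cS)\,\mathrm EG+o(\varepsilon).
$$

*Proof.* Let $Z^*=\max_i|Z_i|$ and $A_\pm=\min_i(cS\mp s_iZ_i)/\lambda_i$. The event $\max_iX_i>cS$ is the event $W>A_+$. Since $1/\lambda_i=1+O(\varepsilon^2)$,

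$$
A_+=cS-\varepsilon G+O\{\varepsilon^2(S+Z^*)\}.
$$

Both $\phi$ and $\phi'$ are bounded, so

$$
\bar\Phi(A_+)=\bar\Phi(cS)+\varepsilon\phi(cS)G+O\{\varepsilon^2(1+S+Z^{*2})\}.
$$

Taking expectations proves the one-sided case.

By symmetry, the two-sided probability is twice the one-sided probability minus $\mathrm P(A_+<W<-A_-)$. For a constant $C$ depending only on $v$, both $A_+$ and $A_-$ are at least $-C\varepsilon Z^*$, and both are nonnegative unless $cS<C\varepsilon Z^*$. The subtracted probability is thus at most

$$
2C\phi(0)\,\varepsilon\,\mathrm E\big[Z^*1\{cS<C\varepsilon Z^*\}\big],
$$

which is $o(\varepsilon)$ by dominated convergence. ∎

**Lemma 2.** *Let $m_k=\mathrm E\max_{i\le k}Z_i$. For every $k\ge5$,*

$$
\mathrm E\max(0,Z_1,\dots,Z_4)>2m_k/\sqrt k .
$$

*Proof.* The classical formulas for normal order statistics (Bose and Gupta, 1959) give

$$
m_4=\frac6{\pi^{3/2}}\arctan\sqrt2=1.029375\ldots,\qquad
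m_5=\frac5{4\sqrt\pi}\Big(1+\frac6\pi\arcsin\frac13\Big)=1.162964\ldots.
$$

Since $\bar\Phi(x)\ge\{1/2-x\phi(0)\}_+$ for $x\ge0$,

$$
\mathrm E\max(0,Z_1,\dots,Z_4)=m_4+\int_0^\infty\bar\Phi(x)^4dx\ge m_4+\frac{\sqrt{2\pi}}{160}>1.045 .
$$

It therefore suffices to prove $m_k\le0.521\sqrt k$ for $k\ge5$. We have

$$
j(m_j-m_{j-1})=j\int\Phi(x)^{j-1}\bar\Phi(x)\,dx=\mathrm E\Big\{1/H\big(\max_{i\le j}Z_i\big)\Big\}.
$$

This decreases in $j$ because $H$ is increasing. Hence $m_j-m_{j-1}\le5(m_5-m_4)/j<0.668/j$ for $j\ge5$.

Now $m_5<0.521\sqrt5$ and $m_6<1.275<0.521\sqrt6$. For $j\ge7$,

$$
\frac{0.668}j\le\frac{0.521}{2\sqrt j}\le0.521\big(\sqrt j-\sqrt{j-1}\big),
$$

and induction completes the proof. ∎

*Proof of Theorem 1.* Write $\bar v=k^{-1}\sum_iv_i$. By Lemma 2,

$$
\Delta(v):=\mathrm E\max_i\sqrt{v_i}Z_i-\sqrt{\bar v}\,m_k
$$

is positive at $v=(1,1,1,1,0,\dots,0)$. By continuity it is positive at some $v$ with positive rational entries. Fix such a $v$ and put $s_i^2=\varepsilon^2v_i$.

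Then $1-\bar\rho=\varepsilon^2\bar v+O(\varepsilon^4)$. The matrix $\bar R$ also has the form (1), with every $s_i$ equal to $\sqrt{1-\bar\rho}$. As $\varepsilon\downarrow0$, the critical value $\bar c$ tends to the solution $c_0>0$ of $b\,\mathrm E\bar\Phi(c_0S)=\alpha$. Applying Lemma 1 to $R$ and to $\bar R$ gives

$$
\mathrm{FWER}-\alpha=b\varepsilon\,\mathrm E\phi(c_0S)\,\Delta(v)+o(\varepsilon).
$$

This is positive for small rational $\varepsilon$. The ratios $n_i/n_0=s_i^{-2}-1$ are then rational and can be realized by integers.

For the last assertion, take a counterexample with known variance and multiply all its sample sizes by a large integer. The correlations do not change, while $S\to1$ in probability. The critical value and error rate converge to their known-variance values, so the strict inequality persists. ∎

### A.2 Proposition 1

The normal density $\varphi_R$ satisfies $\partial\varphi_R/\partial\rho_{ij}=\partial_i\partial_j\varphi_R$ (Plackett, 1954). The left side of (2) therefore equals

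$$
\int_{I_c^k}(\partial_1-\partial_2)\sum_{l\ge3}\delta_l\,\partial_l\varphi_{R_t}
=\int_{I_c^2}(\partial_1-\partial_2)F,
$$

where integration over $x_3,\dots,x_k$ gives

$$
F(x_1,x_2)=-f(x_1,x_2)\,\delta^{\mathsf T}\nabla g_t\{\mu(x_1,x_2)\}.
$$

In the one-sided case the last integral is $\int_{I_c}\{F(c,x)-F(x,c)\}\,dx$. In the two-sided case $g_t$ is even, so $F$ is odd, and the two lower edges of the square contribute the same amount again. Finally, $f(c,x)=f(x,c)$, and $\mu(c,x)$ and $\mu(x,c)$ are $(c+x)a+u_x\delta$ and $(c+x)a-u_x\delta$, respectively. This proves (2). ∎

### A.3 Theorem 2

For $k=2$ we have $R=\bar R$. Let $k=3$. Product correlations satisfy (3), because

$$
0\le\lambda_l(\lambda_i+\lambda_j)\le\lambda_i+\lambda_j\le1+\lambda_i\lambda_j.
$$

The positive definite matrices satisfying (3) form a convex, permutation-invariant set. We show that the integrand in (2) is nonnegative on this set.

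Here $a$ and $\delta$ are scalars, with $0\le a\le1/2$. After exchanging labels 1 and 2 if necessary, $\delta\ge0$. Put $m=(c+x)a$ and $y=u_x\delta\ge0$. Then $m\le c$, and in the two-sided case also $m\ge0$. If $q$ is the centered normal density of $\xi_t$, then $g_t'(\mu)=-q(c-\mu)+(b-1)q(c+\mu)$. Consequently

$$
\begin{aligned}
h_{t,x}'(-u_x)-h_{t,x}'(u_x)
={}&\delta\{q(c-m-y)-q(c-m+y)\}\\
&+(b-1)\delta\{q(c+m-y)-q(c+m+y)\}.
\end{aligned}
$$

Both terms are nonnegative, since $q(w-y)\ge q(w+y)$ for $w,y\ge0$.

Proposition 2 now gives $\mathrm P_R(X\in I_c^3)\ge\mathrm P_{\bar R}(X\in I_c^3)$ for every $c>0$. Apply this conditionally on $S$, with $c=\bar cS$. ∎

### A.4 Theorem 3

Ehrhard's (1983) inequality states that, for a nondegenerate Gaussian measure $\Gamma$, convex sets $A,B$ and $0<\theta<1$,

$$
\Phi^{-1}\{\Gamma(\theta A+(1-\theta)B)\}\ge\theta\,\Phi^{-1}\{\Gamma(A)\}+(1-\theta)\,\Phi^{-1}\{\Gamma(B)\}.
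$$

Applied to translates of $I_c^{k-2}$, it shows that $\psi=\Phi^{-1}\circ h_{t,x}$ is concave.

Since $R_t\in\mathcal R$, condition (4) with $(i,j)=(1,2)$ and $(2,1)$ gives $\psi(u_x)\ge0$ and $\psi(-u_x)\ge0$. Thus $\psi\ge0$ on $[-u_x,u_x]$. The function $\Phi$ is increasing and concave on $[0,\infty)$, so $h_{t,x}=\Phi\circ\psi$ is concave on $[-u_x,u_x]$. The integrand in (2) is therefore nonnegative, and Proposition 2 proves the first assertion.

For the second, let $\mathcal R$ consist of all positive definite correlation matrices with off-diagonal entries in $[\rho_-,\rho_+]$. The regression coefficients of $X_l$ on $(X_i,X_j)$ are

$$
\frac{\rho_{il}-\rho_{ij}\rho_{jl}}{1-\rho_{ij}^2},\qquad
\frac{\rho_{jl}-\rho_{ij}\rho_{il}}{1-\rho_{ij}^2}.
$$

They are nonnegative, and their sum is $(\rho_{il}+\rho_{jl})/(1+\rho_{ij})\le\kappa$. The conditional mean in (4) is thus at most $\kappa c$, and in the two-sided case at least $-\kappa c$. The conditional variance is at most $1-\rho_-^2$. A union bound shows that (5) implies (4) at $c=\bar c$. ∎

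### A.5 Theorem 4

**Part (a).** Fix $\varepsilon>0$ and define $c$ by $kb\,\bar\Phi(c)=(1+\varepsilon)\alpha$. Then $c^2/(2L)\to1+\beta$. Under $\bar R$, given $X_1=x$, the other coordinates can be written as

$$
\bar\rho x+\sqrt{\bar\rho(1-\bar\rho)}\,W+\sqrt{1-\bar\rho}\,Z_j .
$$

Uniformly for $c\le x\le c+1$, their largest absolute value is at most

$$
\bar\rho c+\sqrt{2(1-\bar\rho)L}+O_p(1).
$$

This is less than $c$ with probability tending to one, because $(1-\rho)(1+\beta)>1$. Summing the disjoint events on which exactly one statistic rejects gives

$$
Q_{\bar R}(c)\ge\{1-o(1)\}\,kb\,\{\bar\Phi(c)-\bar\Phi(c+1)\}>\alpha
$$

for large $k$. Hence $\bar c>c$, and $\mathrm{FWER}\le kb\,\bar\Phi(c)=(1+\varepsilon)\alpha$.

**Part (b).** We first bound the critical value. Put

$$
w=\sqrt{2\log(2/\alpha)},\qquad y=\sqrt{2L},\qquad c=\sqrt{\bar\rho}\,w+\sqrt{1-\bar\rho}\,y .
$$

Let $A=y/\sqrt{1-\bar\rho}$ and $B=A\sqrt{\bar\rho}-w$. The assumption $\beta<\rho/(1-\rho)$ gives $B\ge0$ for large $k$. Under $\bar R$, on the event $\{X_i>c,\ W\le w\}$,

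$$
wW+yZ_i=AX_i-BW>Ac-Bw=w^2+y^2 .
$$

By (6),

$$
Q_{\bar R}(c)\le b\big\{\bar\Phi(w)+k\bar\Phi\big(\sqrt{w^2+y^2}\big)\big\}\le\alpha .
$$

Thus

$$
\limsup\frac{\bar c}{\sqrt{2L}}\le\sqrt{\rho\beta}+\sqrt{1-\rho}. \tag{7}
$$

If $\beta=0$, the largest statistic among the treatments with $\lambda_i^2=\rho_1$ is $\{\sqrt{1-\rho_1}+o_p(1)\}\sqrt{2L}$. It exceeds $\bar c$ with probability tending to one.

Now let $\beta>0$. Let $\omega$, $\theta$ and $\theta_1$ be the polar angles of

$$
(\sqrt\beta,1),\qquad(\sqrt\rho,\sqrt{1-\rho}),\qquad(\sqrt{\rho_1},\sqrt{1-\rho_1}).
$$

They lie in $(0,\pi/2)$, with $\omega>\theta$ and $\theta_1>\theta$. The right side of (7) is $\sqrt{1+\beta}\cos(\omega-\theta)$.

Consider the point with radius $\sqrt{1+\beta}$ and angle $\omega'=\max(\omega,\theta_1)$. Its second coordinate is at least one, and $0\le\omega'-\theta_1<\omega-\theta$. Decreasing its first coordinate slightly gives $u>0$ and $v\ge1$ with

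$$
u^2+v^2<1+\beta,\qquad
\sqrt{\rho_1}\,u+\sqrt{1-\rho_1}\,v>\sqrt{\rho\beta}+\sqrt{1-\rho}.
$$

For large $k$, a rejection therefore occurs if $W>u\sqrt{2L}$ and $Z_i>v\sqrt{2L}$ for one of the treatments with $\lambda_i^2=\rho_1$. This event has probability $k^{1-u^2-v^2+o(1)}$. Since $\alpha=k^{-\beta+o(1)}$, the claim follows. ∎

### A.6 Theorem 5

Let $z$ solve $b\,\bar\Phi(z)=\alpha$. Then $\bar c\ge z>1$. A balanced design has error rate $\alpha$, and every design has error rate at most $k\alpha$. We may therefore assume that $k$ exceeds a sufficiently large absolute constant.

Put $\tau=1-\bar\rho$. Averaging the inequalities $(s_i^2+s_j^2)/2\le1-\lambda_i\lambda_j\le s_i^2+s_j^2$ gives

$$
\frac1k\sum_is_i^2\le\tau\le\frac2k\sum_is_i^2. \tag{8}
$$

**Lower bound.** The error rate is continuous in $(\lambda_1,\dots,\lambda_k)\in[0,1]^k$, and the vectors arising from integer sample sizes are dense. So we may use boundary points. Set

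$$
r=\Big\lfloor\frac{k}{1200L^2}\Big\rfloor,\qquad s^2=\min\{1,4L/z^2\}.
$$

Take $s_i=s$ for $i\le r$ and $s_i=0$ otherwise. By (8), $\tau\le1/(150Lz^2)$.

We claim that $\bar c\le c:=z+2/z$. Write $p=\bar\Phi(c)$, $G=\max(0,Z_1,\dots,Z_k)$ and $t=2c\sqrt\tau$. Since $c\le3z$, we have $t\le1/(2\sqrt L)$. Also $\mathrm Ee^{\sqrt LG}\le1+k^{3/2}\le k^2$, so Jensen's inequality gives $\mathrm Ee^{tG}\le e^{2t\sqrt L}\le e$.

For every real $x$, $\mathrm P(\sqrt{\bar\rho}\,W>x)\le2\bar\Phi(x)$. Moreover, $H\le2c$ on $(-\infty,c]$. Therefore

$$
Q_{\bar R}(c)\le2b\,\mathrm E\bar\Phi(c-\sqrt\tau G)\le2bp\,\mathrm Ee^{tG}\le2ebp .
$$

By (6), $e^{-12}\alpha/b\le p\le e^{-2}\alpha/b$. Hence $Q_{\bar R}(c)<\alpha$, which proves the claim.

It remains to bound the probability that one of the first $r$ statistics exceeds $c$. If $s=1$, they are independent and this probability is at least $\frac12\min(1,rp)$. Otherwise their common correlation is $1-s^2$, with $s^2=4L/z^2$, and any two of them satisfy

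$$
\begin{aligned}
\mathrm P(X_i>c,X_j>c)&=2\,\mathrm P(c<X_i<X_j)\\
&=2\int_c^\infty\phi(x)\,\bar\Phi\Big(\frac{sx}{\sqrt{2-s^2}}\Big)dx
\le pe^{-c^2s^2/4}\le p/k .
\end{aligned}
$$

The second Bonferroni inequality then gives a probability of at least $rp/2$. In both cases $\mathrm{FWER}\ge\frac12\min(1,rp)$, which proves the lower bound.

**Upper bound.** Fix any design. Now write $c=\bar c$, $p=\bar\Phi(c)$ and $v=c^2\tau$. Let $J=\{i:c^2s_i^2\le L/16\}$. By (8), at most $\min(k,16kv/L)$ indices lie outside $J$.

We first show that

$$
\mathrm P(X_i>c\text{ for some }i\in J)\le k^{2/3}p. \tag{9}
$$

If $c^2\le L$, then $p\ge k^{-2/3}$ and there is nothing to prove. Otherwise put $d=L/(2c)$. By (6),

$$
\mathrm P(W>c-d)\le pe^{d(c+1/c)}\le2\sqrt k\,p .
$$

Given $X_i=x$, the law of $W$ is $\mathrm N(\lambda_ix,s_i^2)$, which is stochastically increasing in $x$. For $i\in J$ we have $(1-\lambda_i)c\le L/(16c)$ and $s_i\le\sqrt L/(4c)$. Hence

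$$
\mathrm P(W\le c-d\mid X_i>c)\le\Phi\Big(\frac{(1-\lambda_i)c-d}{s_i}\Big)\le\bar\Phi\big(\tfrac74\sqrt L\big)\le\frac1k .
$$

The probability in (9) is thus at most $(2\sqrt k+1)p\le k^{2/3}p$. Adding the indices outside $J$ and both tails gives

$$
\mathrm{FWER}\le2p\,\{k^{2/3}+\min(k,16kv/L)\}. \tag{10}
$$

Next we bound $p$ in terms of $\alpha$. Put $v'=\min(v,1/4)$ and $\sigma^2=v'/c^2\le\min(\tau,1/4)$. Slepian's inequality says that increasing the correlations of standard normal variables decreases the upper tail of their maximum. Thus

$$
\alpha\ge\mathrm P\Big(\sqrt{1-\sigma^2}\,W+\sigma\max_iZ_i>c\Big).
$$

For large $k$, $\mathrm P(\max_iZ_i\ge\sqrt L)\ge1/2$. Furthermore,

$$
\frac{c-\sigma\sqrt L}{\sqrt{1-\sigma^2}}\le c+c\sigma^2-\sigma\sqrt L=c-\frac yc,
\qquad y:=\sqrt{v'L}-v'\ge\tfrac12\sqrt{v'L}.
$$

It follows that $\alpha\ge\frac12\bar\Phi(c-y/c)$. Since $\alpha\le0.1$, this forces $y<c^2$. Then (6) gives $\bar\Phi(c-y/c)\ge pe^{y-y^2/(2c^2)}\ge pe^{y/2}$. Consequently

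$$
p\le2\alpha\exp\big(-\tfrac14\sqrt{v'L}\big). \tag{11}
$$

We substitute (11) into (10). The term $k^{2/3}p$ is $O(\alpha k/L^2)$. If $v\le1/4$, then

$$
\frac{kvp}L\le\frac{2\alpha k}{L^2}\,(vL)e^{-\sqrt{vL}/4}=O(\alpha k/L^2).
$$

If $v>1/4$, then $kp\le2\alpha ke^{-\sqrt L/8}=O(\alpha k/L^2)$. All implied constants are absolute. Together with $\mathrm{FWER}\le1$, this proves the upper bound. ∎
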